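\documentclass[12pt,a4paper,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{overviewtheorem}{Theorem}
\renewcommand{\theoverviewtheorem}{\Alph{overviewtheorem}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nat}{\mathbb N}
\newcommand{\bbK}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cs}{C^*\mathbf{Alg}^{\mathrm{nu}}_{\mathrm{sep}}}
\newcommand{\Es}{\mathrm E_{\mathrm{sep}}}
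\newcommand{\CGrp}{\mathbf{CGrp}(\mathbf{Ani})}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{group}}
\newcommand{\Hd}{\mathrm{Hd}}
\newcommand{\nq}{\mathrm{nq}}
\newcommand{\nqs}{\mathrm{nqs}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\sr}{\mathrm{sr}}

\title{Representation spaces of MF algebras and $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a separable $C^*$-algebra $D$, Bunke constructed a functor $\cR_D$ from
group-completed spaces of approximate representations, together with a map
$\alpha_D:\cR_D\to\Omega^\infty E(D,-)$. We show that $\alpha_D$ is an
equivalence if and only if $\pi_0\cR_D$ is split exact. This answers two of his
questions and upgrades his comparison of Hausdorff component groups to an
equivalence of anima.

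We also prove the equivalence for MF crossed products of nuclear algebras by
$K$-amenable groups whose full $C^*$-algebra is MF, and, with nuclear
coefficients, for MF algebras with the local lifting property. For such
$K$-amenable groups this computes Willett's group $QR(G)$ without assuming
quasidiagonality or a lifting property. A residually finite-dimensional
counterexample shows that the MF property alone does not suffice.
\end{abstract}

\tableofcontents

\section{Overview}

We work in the category $\Cs$ of separable $C^*$-algebras. Only multiplier
algebras and algebras built from sequences are allowed to be nonseparable. The
homomorphisms $D\to B\otimes\bbK$ form a commutative monoid in anima $\cM_D(B)$
under block sum. A shape system $(D_n)$ presents $D$ as a sequential colimit with
semiprojective transition maps. Bunke \cite{bunke} studies the functor
\[
 \cR_D(B)\simeq\lim_n\operatorname{Fib}\bigl(
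 \cM_{D_n}((B\otimes\bbK)^u)^{\gr}\to\cM_{D_n}(\C)^{\gr}\bigr),
\]
where $(-)^u$ is unitalization, and a natural map
\[
 \alpha_{D,B}:\cR_D(B)\longrightarrow\Omega^\infty E(D,B).
\]
A point of $\cR_D(B)$ is a coherent sequence of formal differences of
approximate representations of increasing accuracy. Neither variable is
suspended. The algebra $D$ is called $\alpha$-admissible if $\alpha_{D,B}$ is an
equivalence for all $B$.

Let $\cU_{\nq}$ be the class generated by the nuclear quasidiagonal algebras under
retracts, finite products and countable filtered colimits, all formed in the
category $\cU$ of Section~\ref{sec:univ}. For $D\in\cU_{\nq}$, Theorems~A and~B of
\cite{bunke} say that $\cR_D$ is homological, that $\alpha_D$ has a section, and
that it is an isomorphism on the Hausdorff quotients of the component groups.
Problems~1.5 and~1.6 of that paper ask whether $\alpha_D$ is an equivalence for
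these $D$, and more generally whenever $\cR_D$ is homological.

Our first theorem answers both questions. Let $Q:=q\C$ be the kernel of the fold
map $\C*\C\to\C$ and write $QD:=Q\otimes D$. The map $(\id,0):\C*\C\to\C$ induces
a $KK$-equivalence $\epsilon_D:QD\to D$ \cite{cuntz-new}. The identity of $D$
defines a class $u_D$ in $\pi_0\cR_D(D)$.

\begin{overviewtheorem}\label{thm:A}
For every $D$ in $\Cs$ the following are equivalent.
\begin{enumerate}
\item $D$ is $\alpha$-admissible.
\item $\cR_D$ is homological.
\item $\pi_0\cR_D$ sends split exact sequences to short exact sequences.
\item $u_D$ lies in the image of $\pi_0\cR_D(\epsilon_D):\pi_0\cR_D(QD)\to\pi_0\cR_D(D)$.
\end{enumerate}
In particular, every $D\in\cU_{\nq}$ is $\alpha$-admissible.
\end{overviewtheorem}

The proof is in Section~\ref{sec:proofA}. The next two theorems give new sources
for which the comparison holds. An algebra is MF if it embeds into
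$\prod_kM_{r_k}/\bigoplus_kM_{r_k}$ for some sequence $(r_k)$. Quasidiagonal
algebras are MF, and the converse holds for nuclear algebras \cite{bk}. A
countable group $G$ is $K$-amenable if the class of its trivial representation in
$KK_0(C^*_{\max}(G),\C)$ comes from $KK_0(C^*_r(G),\C)$ \cite{cuntz-kam}.

Let $G$ be a countable $K$-amenable group acting on a nuclear algebra $A$.
\begin{overviewtheorem}\label{thm:B}
If $C^*_{\max}(G)$ and $A\rtimes_{\max}G$ are MF, then $A\rtimes_{\max}G$ is
$\alpha$-admissible.
\end{overviewtheorem}

For the trivial group this is the nuclear quasidiagonal case. For $A=\C$ it
applies to every $K$-amenable group whose full $C^*$-algebra is MF.

\begin{overviewtheorem}\label{thm:C}
If $D$ is MF and has the local lifting property (LLP), then $\alpha_{D,B}$ is an
equivalence for every nuclear $B$.
\end{overviewtheorem}

Some condition beyond finite-dimensional approximation is needed.

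\begin{overviewtheorem}\label{thm:D}
There is a separable unital residually finite-dimensional algebra which is not
$\alpha$-admissible.
\end{overviewtheorem}

These three theorems are proved in Section~\ref{sec:MF}. They apply to Willett's
topological group $QR(G)$ of quasi-representations \cite[Definition~2.11]{willett}.
We write $(-)_{\Hd}$ for the Hausdorff quotient.

Let $G$ be a countable group such that $D:=C^*_{\max}(G)$ is MF.
\begin{kor}\label{cor:groups}\mbox{}
\begin{enumerate}
\item If $G$ is $K$-amenable or $D$ has LLP, then
$\cR_D(\C)\simeq\Omega^\infty E(D,\C)$, and $QR(G)\cong E_0(D,\C)_{\Hd}$ as
topological groups.
\item If $G$ is $K$-amenable, then $QR(G)\cong KL(D,\C)$.
\item If $G$ is torsion-free and has the Haagerup property, then
$\cR_D(\C)\simeq\Omega^\infty KU^{BG}$ and $QR(G)\cong(\pi_0KU^{BG})_{\Hd}$.
\end{enumerate}
\end{kor}

Willett obtains the isomorphisms for $QR(G)$ in 2.\ and 3.\ when $D$ is
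quasidiagonal and has LLP; for 2.\ he does not need $K$-amenability
\cite[Theorems~10.3 and~10.8]{willett}. Bunke obtains the isomorphisms for $QR(G)$
in 1.\ and 3.\ when $D\in\cU_{\nq}$ \cite[Corollaries~1.7 and~6.1]{bunke}.
Dadarlat and Glebe \cite{dg} treat torsion-free amenable groups. Weinberger, Wu
and Yu \cite{wwy} prove a version of Willett's theorem which allows torsion, by
means of the Higson--Kasparov construction. For the last two works we rely on the
account in \cite[Section~1.1]{willett}.

Corollary~\ref{cor:groups} determines the whole homotopy type, including the
$\lim^1$-term that Hausdorff quotients discard. For $K$-amenable groups it drops
LLP and weakens quasidiagonality to MF. It covers, for instance, every amalgamated
free product of two amenable groups. It also covers $\Z^2\rtimes SL_2(\Z)$, which
has neither the Haagerup property nor LLP (Example~\ref{ex:groups}). The origins
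of the methods are discussed in Section~\ref{sec:relations}.

\section{A criterion for $\alpha$-admissibility}

\subsection{The universal functors}\label{sec:univ}

We follow \cite[Section~2]{bunke}. A functor from $\Cs$ to an additive
$\infty$-category is additively continuous when it respects homotopies,
stabilization, finite products and countable filtered colimits. It is homological
when it is reduced, respects homotopies and stabilization, and turns short exact
sequences into fibre sequences and Schochet fibrant squares into pullbacks. The
universal examples are $j:\Cs\to\cU$ and the $E$-theory functor $e:\Cs\to\Es$,
respectively. There is a factorization $e\simeq e_{\cU}\circ j$. We put
\[
 \cH(D,B):=\Hom_{\cU}(j(D),j(B))
\]
and denote the maps of a shape system by $d_{nm}:D_n\to D_m$ and $d_n:D_n\to D$.
All $d_n$ are semiprojective. We use the following facts.

\begin{itemize}
\item[(F1)] If $F$ is a contravariant additively continuous functor with values in
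$\CGrp$, then evaluation at $\id_B$ gives
$\operatorname{Nat}(\cH(-,B),F)\simeq F(B)$
\cite[proofs of Propositions~2.8, 2.9 and~2.37]{bunke}.

\item[(F2)] We have $\cH(D,B)\simeq\lim_n\cM_{D_n}(B)^{\gr}$. The ind-object $(D_n)$
is functorial in $D$. So, after passing to a subsequence of $(D_n)$, a
homomorphism $f:D'\to D$ is covered by a homotopy coherent morphism of sequences
$(f_n:D'_n\to D_n)$ with $d_nf_n\simeq fd'_n$ and $f^*\simeq\lim_nf_n^*$
\cite[Remark~2.33, Lemmas~2.34 and~2.35]{bunke}.

\item[(F3)] The unit splits $j(B^u)\simeq j^{\mathrm r}(B)\oplus j(\C)$. The functor
$j^{\sr}(B):=j^{\mathrm r}(B\otimes\bbK)$ is additively continuous
\cite[Lemma~2.30]{bunke}, and by definition
$\cR_D(B)=\Hom_{\cU}(j(D),j^{\sr}(B))$.

\item[(F4)] For every shape system, $\lim_n\cM_{D_n}(-)$ preserves pullbacks along
surjections. The first half of Step~1 in the proof of \cite[Theorem~3.1]{bunke}
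derives the shifted lifting property for these monoids from
\cite[Lemma~3.8]{bunke}. That half uses neither units nor a hypothesis on $D$, and
\cite[Theorem~2.30]{budu} then gives the assertion.

\item[(F5)] Let $f:A'\to A$ be semiprojective. Homomorphisms out of $A$ which are
close enough on a suitable finite set become homotopic after composition with $f$,
uniformly in the target \cite[Lemma~3.3(2)]{bunke}. After composition with $f$, a
homomorphism from $A$ to a sequential colimit factors up to homotopy through a
finite stage. Two homomorphisms from $A$ to a finite stage which are homotopic in
the colimit become homotopic at a later stage after composition with $f$
\cite[Theorem~3.1 and Corollary~3.2]{blackadar-shape}.
\end{itemize}

Let $\iota_B:B\to B^u$ be the inclusion. The projection onto $j^{\mathrm r}(B)$,
followed by the corner inclusion, is a natural map
$\mathrm{pr}_B:j(B^u)\to j^{\sr}(B)$. By the universal property of $j$, the functor
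$j^{\sr}$ extends to $\Phi:\cU\to\cU$, and $\mathrm{pr}_B\circ j(\iota_B)$ extends to
\[
 \xi:\id_{\cU}\longrightarrow\Phi .
\]
The transformation $e_{\cU}\xi$ is an equivalence, because $e$ is split exact and
stable. The map $\alpha_{D,B}$ applies $e_{\cU}$ and then inverts
$e_{\cU}\xi_{j(B)}$. The class $u_D$ is $\xi_{j(D)}$. We also consider the
unreduced comparison
\begin{equation}\label{eq:unred}
 e_{\cU}:\cH(D,B)\longrightarrow\Omega^\infty E(D,B).
\end{equation}

\begin{lem}\label{lem:unital}\mbox{}
\begin{enumerate}
\item If $B$ is unital, then $\xi_{j(B)}$ is an equivalence. Hence $\alpha_{D,B}$
identifies with \eqref{eq:unred}.
\item If \eqref{eq:unred} is an equivalence for the coefficients $(B\otimes\bbK)^u$
and $\C$, then $\alpha_{D,B}$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Both $j$ and $j^{\mathrm r}$ preserve sequential colimits. So $\xi_{j(B)}$ is the
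colimit of the maps $j(M_n(B))\to j^{\mathrm r}(M_n(B))$. For unital $B$ these are
equivalences, since $M_n(B)^u\cong M_n(B)\oplus\C$. For the second assertion we take
fibres along $(B\otimes\bbK)^u\to\C$.
\end{proof}

\subsection{Sources of the form $QA$}

We recall three properties of the nuclear algebra $P:=\C*\C$ and its ideal $Q$
from \cite{cuntz-new}. The algebra $Q$ embeds into $C_0((0,1],M_2)$. The block sum
of $\id_Q$ and the flip of the two free factors is null-homotopic. The canonical map
$P\to\C\oplus\C$ is invertible up to homotopy and stabilization.

Write $PD:=P\otimes D$. The sequence
\begin{equation}\label{eq:PD}
 0\longrightarrow QD\xrightarrow{\ i\ }PD\longrightarrow D\longrightarrow0
\end{equation}
is split by the inclusion $s$ of the second free factor. Under
$j(PD)\simeq j(D)\oplus j(D)$ we have
\begin{equation}\label{eq:matrix}
 (j(i),j(s))=\begin{pmatrix}j(\epsilon_D)&0\\ *&\id\end{pmatrix}:
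 j(QD)\oplus j(D)\longrightarrow j(D)\oplus j(D).
\end{equation}

\begin{lem}\label{lem:homological}
For every $A$, the functor $\cH(QA,-)$ is homological.
\end{lem}
\begin{proof}
Let $(C_n)$ be a shape system for $C:=QA$. The flip gives $\nu:C\to C$ with
$\id_C\oplus\nu\simeq0$. Fix $n$. By (F5), the map $\nu d_{n+1}$ is homotopic to
$d_l\nu'$ for some $l>n$ and $\nu':C_{n+1}\to C_l$. The homomorphism
$d_{n+1,l}\oplus\nu'$ is null-homotopic in the colimit. By (F5) again, there is
$m\geq l$ such that $d_{nm}$ is invertible in the monoid $\pi_0\cM_{C_n}(C_m)$.

Hence, for every $B$, the restriction $\cM_{C_m}(B)\to\cM_{C_n}(B)$ lands in the
group $\cM_{C_n}(B)^\times$ of invertible components. The inclusions
$\cM_{C_n}(B)^\times\to\cM_{C_n}(B)$ therefore form a pro-equivalence, and they still
do so after group completion. This gives
\[
 \lim_n\cM_{C_n}(B)\simeq\lim_n\cM_{C_n}(B)^{\gr}\simeq\cH(C,B).
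\]
Now (F4) gives exactness and, as Schochet fibrations are surjective, Schochet
exactness. The other properties hold by construction.
\end{proof}

The next statement is a version for anima of the unsuspension theorem of Dadarlat
and Loring \cite{dl}; see also \cite[Sections~3.5--3.6]{budu}. We include a proof
because we need it for the specific map \eqref{eq:unred}.

\begin{prop}\label{prop:Q}
For all $A$ and $B$, the map $e_{\cU}:\cH(QA,B)\to\Omega^\infty E(QA,B)$ is an
equivalence. Consequently \eqref{eq:unred} is an equivalence if and only if
$\epsilon_D^*:\cH(D,B)\to\cH(QD,B)$ is one.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:homological}, the functor $B\mapsto\cH(Q-,B)$, with values in
$\operatorname{Fun}((\Cs)^{\mathrm{op}},\CGrp)$, factors through $e$. We apply left
Kan extension along $e$ in the second variable to the natural map
$\Hom_{\Cs}(A,B)\to\cH(QA,B)$, $f\mapsto j(f\epsilon_A)$. This gives a map of anima
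\[
 \sigma:\Omega^\infty E(A,B)\longrightarrow\cH(QA,B).
\]
It is natural for $A$ in $\Cs$ and for $e(B)$ in $\Es$, and it satisfies
$\sigma(\id_{e(A)})\simeq j(\epsilon_A)$. We claim that
\begin{equation}\label{eq:two}
 e_{\cU}\circ\sigma\simeq e(\epsilon_A)^*,\qquad
 \sigma\circ e_{\cU}\simeq\epsilon_A^*.
\end{equation}
For the first identity we fix $A$. Both sides are natural on $\Es$ and agree on
$\id_{e(A)}$, so the Yoneda lemma applies.

For the second we fix $B$. Both sides are natural transformations
$\cH(-,B)\to\cH(Q-,B)$ of anima-valued functors. These functors descend to the
localization of $\Cs$ at homotopy equivalences and corner inclusions, which is
semiadditive, and they send finite sums to products. The transformations are
therefore automatically additive \cite[Corollary~5.15]{harpaz}. The target is
additively continuous, and both transformations send $\id_B$ to $j(\epsilon_B)$.
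They agree by (F1).

Let $C:=QA$. Since $\epsilon_C$ is an $E$-equivalence, Lemma~\ref{lem:homological}
shows that $\cH(C',QC)\to\cH(C',C)$ is an equivalence for $C'=C$ and for $C'=QC$.
Hence $j(\epsilon_C)$ is invertible. By \eqref{eq:two}, both composites of two
consecutive maps in
\[
 \cH(C,B)\xrightarrow{e_{\cU}}\Omega^\infty E(C,B)\xrightarrow{\sigma}
 \cH(QC,B)\xrightarrow{e_{\cU}}\Omega^\infty E(QC,B)
\]
are equivalences. So all three maps are equivalences. The last assertion follows
from $e_{\cU}\circ\epsilon_D^*\simeq e(\epsilon_D)^*\circ e_{\cU}$.
\end{proof}

\subsection{The retraction argument}\label{sec:proofA}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implications $1\Rightarrow2\Rightarrow3$ are immediate. If 3.\ holds, then
$\pi_0\cR_D$ turns \eqref{eq:matrix} into an isomorphism. Thus
$\pi_0\cR_D(\epsilon_D)$ is bijective, and 4.\ follows.

Assume 4.\ and choose $v:j(D)\to\Phi j(QD)$ with
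$\Phi(j\epsilon_D)\circ v\simeq\xi_{j(D)}$. Let $B$ be unital. By
Lemma~\ref{lem:unital} we can define
\[
 \lambda:\cH(QD,B)\longrightarrow\cH(D,B),\qquad
 \lambda(y):=\xi_{j(B)}^{-1}\circ\Phi(y)\circ v .
\]
Naturality of $\xi$ gives, naturally in $x$,
\[
 \lambda(x\circ j\epsilon_D)\simeq
 \xi_{j(B)}^{-1}\circ\Phi(x)\circ\xi_{j(D)}\simeq x .
\]
So $\lambda$ has a right inverse.

Put $w:=e_{\cU}(\xi_{j(QD)})^{-1}\circ e_{\cU}(v):e(D)\to e(QD)$. Then
$e(\epsilon_D)\circ w\simeq\id$, so $w$ is invertible. Naturality of $\xi$ also gives
$e_{\cU}\circ\lambda\simeq w^*\circ e_{\cU}$, and the right-hand side is an
equivalence by Proposition~\ref{prop:Q}. So $\lambda$ has a left inverse as well.
It follows that $\lambda$ and \eqref{eq:unred} are equivalences for all unital $B$.
Lemma~\ref{lem:unital} now gives~1.

For $D\in\cU_{\nq}$, condition~2.\ holds by \cite[Theorem~A]{bunke}.
\end{proof}

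\section{Split exactness in the source variable}

In this section we fix a split exact sequence in $\Cs$,
\begin{equation}\label{eq:split}
 0\longrightarrow J\xrightarrow{\ i\ }L\xrightarrow{\ q\ }D\longrightarrow0,
 \qquad qs=\id_D .
\end{equation}
We show that $\cH(-,B)$ splits on it if approximate representations of $J$ extend
to $L$.

\subsection{Discrete asymptotic homomorphisms}

Put $\cS(B):=\ell^\infty(\nat,B\otimes\bbK)/c_0(\nat,B\otimes\bbK)$. A homotopy
between homomorphisms $A\to\cS(B)$ is a homomorphism $A\to\cS(C([0,1],B))$. Every
point-norm continuous path gives one. Let $T(A,B)$ be the Grothendieck group of the
monoid of homotopy classes under block sum.

For a shape system $(A_n)$ of $A$ we write
\[
 T_n:=\pi_0\cM_{A_n}(B)^{\gr},\qquad
 \widehat T_n:=\prod_{k\in\nat}T_n\Big/\bigoplus_{k\in\nat}T_n .
\]

\begin{lem}\label{lem:reduced-product}
There is an isomorphism $T(A,B)\cong\lim_n\widehat T_n$. Under it, precomposition
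with $f:A'\to A$ is induced by the maps $f_n$ of \textup{(F2)}.
\end{lem}
\begin{proof}
Let $\phi:A\to\cS(B)$ be a homomorphism. By semiprojectivity, $\phi d_{n+1}$ lifts
to a sequence $(\phi_k)$ of homomorphisms $A_{n+1}\to B\otimes\bbK$. By (F5), two such
lifts have homotopic restrictions to $A_n$ for large $k$. So the restrictions define
a class $[\phi]_n$ in $\widehat T_n$. These classes are additive and compatible in
$n$. Lifting homotopies in the same way shows that they are homotopy invariant.
Lifting the homotopy $\phi d_{n+2}f_{n+2}\simeq\phi fd'_{n+2}$ on $A'_{n+1}$ shows
that $[\phi f]_n=f_n^*[\phi]_n$.

In the other direction, homomorphisms $\phi_k:A_{n(k)}\to B\otimes\bbK$ with
$n(k)\to\infty$ define a homomorphism $\phi:A\to\cS(B)$. Its class $[\phi]_n$ is
represented by the restrictions of the $\phi_k$ to $A_n$.

For surjectivity, represent an element of $\lim_n\widehat T_n$ by sequences
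$(x_{n,k})_k$. If $n(k)\to\infty$ slowly enough, then $x_{n(k),k}$ restricts to
$x_{n,k}$ for all $n\leq n(k)$. Write $x_{n(k),k}=[\phi_k]-[\psi_k]$. Then
$[\phi]-[\psi]$ is a preimage.

For injectivity, suppose that $[\phi]_n=[\psi]_n$ for all $n$. Choose lifts
$(\phi^n_k)_k$ and $(\psi^n_k)_k$ of $\phi d_n$ and $\psi d_n$ which represent these
classes. If $n(k)\to\infty$ slowly enough, then the sequences $(\phi_k^{n(k)})$ and
$(\psi_k^{n(k)})$ define $\phi$ and $\psi$; this is a diagonal argument on countable
dense subsets of the $A_n$. We can arrange at the same time that their $k$th terms
agree in $T_{n(k)}$ for large $k$. Choose $\theta_k$ and homotopies
$\phi_k^{n(k)}\oplus\theta_k\simeq\psi_k^{n(k)}\oplus\theta_k$. They assemble to a
homotopy $\phi\oplus\theta\simeq\psi\oplus\theta$.
\end{proof}

\begin{lem}\label{lem:pro}
A morphism $g:(T_n)\to(T'_n)$ of towers of abelian groups is a pro-isomorphism if
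it induces a bijection $\lim_n\widehat T_n\to\lim_n\widehat T'_n$.
\end{lem}
\begin{proof}
Suppose that the tower of kernels is not pro-zero. Then there are $n$ and elements
$x_k\in\ker g_k$ for $k\geq n$, all with nonzero image in $T_n$. Their restrictions
define a nonzero element of $\lim_m\widehat T_m$ which maps to zero.

Suppose that the tower of cokernels is not pro-zero. Then there are $n$ and elements
$y_k\in T'_k$ for $k\geq n$, none of whose images in $T'_n$ lies in $g_n(T_n)$. Their
restrictions define an element of $\lim_m\widehat T'_m$ without a preimage.
\end{proof}

\begin{lem}\label{lem:spheres}
For $l\geq1$ there is an isomorphism, natural in $A$,
\[
 \pi_0\cM_A(C(S^l,B))^{\gr}\cong\pi_0(\cM_A(B)^{\gr})\oplus\pi_l(\cM_A(B)^{\gr}).
\]
\end{lem}
\begin{proof}
Put $M:=\cM_A(B)$. The left-hand side is $[S^l,M]^{\gr}$ and the right-hand side is
$[S^l,M^{\gr}]$. For every homomorphism $x$, the group $U(3)$ commutes with
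$x\oplus x\oplus x$. So the cyclic permutation of this sum is homotopic to the
identity. By \cite[Proposition~5.1]{bekhsy}, the localization $M[x^{-1}]$ is the
telescope of translation by $x$; compare \cite[Lemma~3.11]{bunke}. The group
completion is a filtered colimit of such localizations. Since $S^l$ is compact,
$[S^l,M^{\gr}]$ is the localization of the monoid $[S^l,M]$ at the constant maps.
This localization is a group, so it is the group completion.
\end{proof}

\subsection{Extension of homomorphisms}

\begin{prop}\label{prop:splitting}
Suppose that, for every finite complex $X$, every homomorphism $J\to\cS(C(X,B))$
extends to $L$. Then
\[
 (i^*,s^*):\cH(L,B)\longrightarrow\cH(J,B)\times\cH(D,B)
\]
is an equivalence.
\end{prop}
\begin{proof}
Let $B':=C(X,B)$, and let $\phi_0,\phi_1:L\to\cS(B')$ be extensions of the same
homomorphism $\phi:J\to\cS(B')$. Choose a path $(z_t)$ of projections in $M_2(\C)$
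from $e_{11}$ to $e_{22}$. For $x\in J$ and $a\in D$ put
\[
 h_t(x+s(a)):=\phi(x)\otimes z_t+\diag\bigl(\phi_0s(a),\phi_1s(a)\bigr).
\]
Each $h_t$ is a homomorphism, because
$\phi_0(s(a))\phi(x)=\phi(s(a)x)=\phi_1(s(a))\phi(x)$. The path $(h_t)$ joins
$\phi_0\oplus\phi_1sq$ to $\phi_0sq\oplus\phi_1$. Therefore
\[
 r(\phi):=[\phi_0]-[\phi_0sq]\in T(L,B')
\]
does not depend on the extension. It is additive in $\phi$. It is homotopy
invariant by the hypothesis for $X\times[0,1]$. The resulting homomorphism
$r:T(J,B')\to T(L,B')$ satisfies
\[
 i^*r=\id,\qquad s^*r=0,\qquad ri^*+q^*s^*=\id .
\]
So $(i^*,s^*):T(L,B')\to T(J,B')\oplus T(D,B')$ is bijective.

Use (F2) to cover $i$ and $s$ by morphisms into a common shape system $(L_n)$. We
apply Lemmas~\ref{lem:reduced-product}--\ref{lem:spheres} with $X=S^l$ for all
$l\geq1$. They show that the maps
\[
 \cM_{L_n}(B)^{\gr}\longrightarrow\cM_{J_n}(B)^{\gr}\times\cM_{D_n}(B)^{\gr}
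\]
induce pro-isomorphisms on all homotopy groups. By the Milnor sequences their limit
is an equivalence.
\end{proof}

We next reduce the extension problem to a local one. Let $F\subseteq D$ be finite
and $\delta>0$. An \emph{$(F,\delta)$-morphism} is a linear $*$-preserving map
$\psi$ on $D$, not necessarily bounded, such that
\[
 \|\psi(a)\|\leq\|a\|+\delta,\qquad\|\psi(ab)-\psi(a)\psi(b)\|\leq\delta
 \qquad(\forall a,b\in F).
\]

Let $\phi:J\to\cS(B)$ be a homomorphism. For each $x\in J$ fix a sequence $(x_k)$
representing $\phi(x)$.
\begin{lem}\label{lem:local}
Suppose that for all finite $F\subseteq D$, $F'\subseteq J$ and all $\delta>0$ there
are $(F,\delta)$-morphisms $\psi_k:D\to B\otimes\bbK$, defined for large $k$, with
\begin{equation}\label{eq:local}
 \limsup_k\|y_k\psi_k(a)x_k-(ys(a)x)_k\|\leq\delta
 \qquad(\forall a\in F,\ x,y\in F').
\end{equation}
Then $\phi$ extends to $L$.
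\end{lem}
\begin{proof}
Exhaust a countable dense $*$-subalgebra $D_0\subseteq D$ over $\mathbb Q+i\mathbb Q$
by finite sets $F_l$, and a countable dense subset of $J$ by finite sets $F'_l$. Let
$(\psi^l_k)_k$ be given by the hypothesis for $(F_l,F'_l,1/l)$. Choose
$l(k)\to\infty$ so slowly that, for large $k$, the map $\psi_k^{l(k)}$ is defined and
makes the norms in \eqref{eq:local} at most $2/l(k)$ on $F_{l(k)}$ and $F'_{l(k)}$.
These maps define a contractive $*$-homomorphism $D_0\to\cS(B)$. Its continuous
extension $\psi:D\to\cS(B)$ satisfies
\[
 \phi(y)\psi(a)\phi(x)=\phi(ys(a)x)\qquad(\forall a\in D,\ x,y\in J).
\]
Put $z:=\psi(a)\phi(x)-\phi(s(a)x)$. Up to sign, each of the four terms of $z^*z$
equals $\phi(x^*s(a^*a)x)$, and they cancel. So $z=0$, and
$x+s(a)\mapsto\phi(x)+\psi(a)$ is a homomorphism.
\end{proof}

\subsection{Dilations}

We use a standard consequence of the Hahn--Banach theorem. Let
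$W\subseteq\mathcal L(H)$ be a unital $C^*$-subalgebra and $H_0\subseteq H$ a dense
subspace. Every completely positive contraction (cpc map) $W\to M_n$ is a point-norm
limit of maps
\begin{equation}\label{eq:vector}
 w\longmapsto V^*(w\otimes1_l)V,\qquad
 V:\C^n\to H_0\otimes\C^l,\quad\|V\|\leq1 .
\end{equation}
Indeed, completely positive maps $W\to M_n$ correspond to positive functionals on
$M_n(W)$ \cite[Section~1.5]{bo}, and these are weak$^*$ limits of finite sums of
vector functionals. Evaluation at $1$ shows that we can rescale $V$ to a contraction.

For unital $B$, let $p_r\in B\otimes\bbK$ be the unit of the corner $M_r(B)$.

\begin{lem}\label{lem:dilation}
Let $D$ be MF, $B$ unital, and $\theta:D\to M_r(B)$ a nuclear cpc map. For every
finite $F\subseteq D$ and $\delta>0$ there is an $(F,\delta)$-morphism
$\psi:D\to B\otimes\bbK$ with $\|p_r\psi(a)p_r-\theta(a)\|\leq\delta$ for all
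$a\in F$.
\end{lem}
\begin{proof}
Choose cpc maps $\gamma:D\to M_n$ and $\beta:M_n\to M_r(B)$ such that $\beta\gamma$
is within $\delta/2$ of $\theta$ on $F$. Embed $D$ into
$\prod_kM_{r_k}/\bigoplus_kM_{r_k}$ and choose a linear $*$-preserving lift. After
we discard finitely many coordinates, this lift is an $(F,\delta)$-morphism
$\Psi:D\to W:=\prod_{k\geq k_0}M_{r_k}$.

By Arveson's theorem, $\gamma$ extends to a cpc map on the quotient of $W$. This
gives a cpc map $\widetilde\gamma:W\to M_n$ with $\widetilde\gamma\Psi=\gamma$. We
apply \eqref{eq:vector} with $H_0$ the algebraic direct sum of the spaces
$\C^{r_k}$. We find that $\gamma$ is within $\delta/2$ on $F$ of $V^*\psi_0(-)V$,
where $\psi_0$ is a finite direct sum of coordinates of $\Psi$.

Factoring the positive matrix $(\beta(e_{ab}))_{a,b}$ gives
$\beta(x)=Y^*(x\otimes1)Y$ for a contractive rectangular matrix $Y$ over $B$.
Altogether, $\theta$ is within $\delta$ on $F$ of $Z^*(1_B\otimes\psi_1(-))Z$. Here
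$\psi_1:D\to M_m$ is a multiple of $\psi_0$, hence an $(F,\delta)$-morphism, and
$Z:B^r\to B^m$ is a contraction. The matrix
\[
 U:=\begin{pmatrix}(1-Z^*Z)^{1/2}&-Z^*\\ Z&(1-ZZ^*)^{1/2}\end{pmatrix}
 \in M_{r+m}(B)
\]
is unitary, and $\psi:=U^*\diag(0,1_B\otimes\psi_1)U$ has the required corner.
\end{proof}

\section{Comparison for MF algebras}\label{sec:MF}

\subsection{Nuclear coefficients}

Recall that $D$ has LLP if every unital completely positive (ucp) map from $D^u$ to
a quotient $C^*$-algebra has a ucp lift on each finite-dimensional operator
subsystem.

\begin{lem}\label{lem:LLP}
In \eqref{eq:split} let $D$ be MF with LLP. If $B$ is unital and nuclear, then every
homomorphism $\phi:J\to\cS(B)$ extends to $L$.
\end{lem}
\begin{proof}
We verify \eqref{eq:local}. Choose a positive contraction $c\in J$ with
$\|ycs(a)cx-ys(a)x\|\leq\delta$ for all $a\in F$ and $x,y\in F'$. The map
$\theta(a):=\phi(cs(a)c)$ is cpc. Let $O\subseteq D^u$ be a finite-dimensional
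operator system containing $F$. We apply LLP to the unital extension of $\theta$.
This gives ucp maps $\theta_k:O\to(B\otimes\bbK)^u$ such that, for $a\in F$, the
sequence $(\theta_k(a))$ lies in $B\otimes\bbK$ and represents $\theta(a)$.

For each $k$ choose $r=r(k)$ such that $p_rx_k$ and $x_kp_r$ are within $1/k$ of
$x_k$ for all $x\in F'$. Since $M_r(B)$ is nuclear, $p_r\theta_k(-)p_r$ is within
$1/k$ on $F$ of a composite $O\to M_n\to M_r(B)$ of cpc maps. The first map extends
to $D^u$ by Arveson's theorem. So Lemma~\ref{lem:dilation} gives an
$(F,1/k)$-morphism $\psi_k$ with
\[
 \|p_r(\psi_k(a)-\theta_k(a))p_r\|\leq2/k\qquad(\forall a\in F).
\]
The sequence $(y_k\psi_k(a)x_k)$ then represents
$\phi(y)\theta(a)\phi(x)=\phi(ycs(a)cx)$. This proves \eqref{eq:local}, and
Lemma~\ref{lem:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:unital} it suffices to treat \eqref{eq:unred} for unital nuclear
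$B$. The algebras $C(X,B)$ are again unital and nuclear. By Lemma~\ref{lem:LLP},
Proposition~\ref{prop:splitting} applies to the sequence \eqref{eq:PD}. In view of
\eqref{eq:matrix}, the map $\epsilon_D^*:\cH(D,B)\to\cH(QD,B)$ is an equivalence. We
conclude by Proposition~\ref{prop:Q}.
\end{proof}

\subsection{Cuntz pairs}

Let $\rho:D\to M(B\otimes\bbK)$ be a homomorphism to the multiplier algebra. We view
$B\otimes\bbK$ inside $\cS(B)$ as the constant sequences.

\begin{ddd}
We call $\rho$ \emph{approximately compact} if there is a homomorphism
$\psi:D\to\cS(B)$ with $\psi(a)x=\rho(a)x$ for all $a\in D$ and $x\in B\otimes\bbK$.
\end{ddd}

We associate to $\rho$ the sequence \eqref{eq:split} with
\[
 J:=B\otimes\bbK,\qquad
 L_\rho:=\{(a,m)\in D\oplus M(J):m-\rho(a)\in J\},\qquad s(a):=(a,\rho(a)).
\]
Then $\rho$ is approximately compact if and only if the inclusion $J\to\cS(B)$
extends to $L_\rho$. Recall that $\rho$ is weakly nuclear if $x^*\rho(-)x$ is nuclear
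for all $x\in J$.

\begin{lem}\label{lem:compact}\mbox{}
\begin{enumerate}
\item If $D$ is MF, $B$ is unital and $\rho$ is weakly nuclear, then $\rho$ is
approximately compact.
\item If $\rho$ is approximately compact, then
$(j(i),j(s)):j(J)\oplus j(D)\to j(L_\rho)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{1.} Given $F,F',\delta$, choose $r$ so that $p_r$ acts nearly as a unit on
$F'$, and apply Lemma~\ref{lem:dilation} to $p_r\rho(-)p_r$ with a small tolerance.
Taken as a constant sequence, the resulting map satisfies \eqref{eq:local} for the
inclusion $J\to\cS(B)$.

\emph{2.} Let $B'$ be arbitrary and $\phi:J\to\cS(B')$ a homomorphism. Choose a
linear $*$-preserving lift $(\psi_l:D\to J)_l$ of $\psi$. Given $F,F',\delta$, for
large $l$ the map $\psi_l$ is an $(F,\delta/2)$-morphism with
$\|y(\psi_l(a)-\rho(a))x\|\leq\delta$ for $a\in F$ and $x,y\in F'$. For large $k$,
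the coordinates of a linear $*$-preserving lift of $\phi\psi_l$ are
$(F,\delta)$-morphisms, and they satisfy \eqref{eq:local}. So $\phi$ extends.

By Proposition~\ref{prop:splitting}, the map $(j(i),j(s))$ induces an equivalence on
mapping anima into every $j(B')$. Its source and target are both of this form, so it
is an equivalence.
\end{proof}

Let $(\rho_+,\rho_-)$ be a Cuntz pair from $D$ to $B$. This means that
$\rho_\pm:D\to M(B\otimes\bbK)$ are homomorphisms whose difference takes values in
$B\otimes\bbK$. Suppose that $\rho_-$ is approximately compact. The maps
$s_\pm(a):=(a,\rho_\pm(a))$ are two sections of $L_{\rho_-}\to D$. By
Lemma~\ref{lem:compact} there is a unique class
\[
 \langle\rho_+,\rho_-\rangle\in\pi_0\cH(D,B)\qquad\text{with}\qquad
 j(i)\circ\langle\rho_+,\rho_-\rangle=j(s_+)-j(s_-).
\]
If $\rho_-=0$, then $L_{\rho_-}=D\oplus J$ and $\langle\rho_+,0\rangle=j(\rho_+)$.

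A surjection $f:B\to B'$ induces a map $\bar f$ on the stable multiplier algebras,
and $\bar f\rho_-$ is again approximately compact. We get a map
$L_{\rho_-}\to L_{\bar f\rho_-}$ compatible with $i$ and $s_\pm$. Uniqueness gives
\begin{equation}\label{eq:natural}
 \langle\bar f\rho_+,\bar f\rho_-\rangle=j(f)\circ\langle\rho_+,\rho_-\rangle .
\end{equation}
We can apply this to the two evaluations $C([0,1],B)\to B$. It shows that the class
is invariant under those homotopies of Cuntz pairs whose second entry is
approximately compact over $C([0,1],B)$.

Skandalis's group $KK_{\nuc}(D,B)$ is the set of homotopy classes of weakly nuclear
Cuntz pairs \cite[Section~2]{schafhauser}, \cite{gabe}. It is a module over
$KK$-theory, so it inverts $KK$-equivalences in $B$ \cite[Section~2]{skandalis},
\cite[Section~5]{cuntz-gabe}.

\begin{prop}\label{prop:nuclear-pair}
Let $D$ be MF. If $j(\iota_D)=\langle\rho_+,\rho_-\rangle$ for a weakly nuclear Cuntz
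pair from $D$ to $D^u$, then $D$ is $\alpha$-admissible.
\end{prop}
\begin{proof}
For unital $B$, Lemma~\ref{lem:compact} and homotopy invariance give a map
\[
 \kappa:KK_{\nuc}(D,B)\longrightarrow\pi_0\cH(D,B),\qquad
 [\rho_+,\rho_-]\longmapsto\langle\rho_+,\rho_-\rangle .
\]
By \eqref{eq:natural} it is natural for surjections. The surjection
$\epsilon_D^u:(QD)^u\to D^u$ is a $KK$-equivalence. Hence
$j(\iota_D)=j(\epsilon_D^u)\circ\kappa(x)$ for some $x$ in $KK_{\nuc}(D,(QD)^u)$. We
compose with $\mathrm{pr}_D$ and get
\[
 u_D=j^{\sr}(\epsilon_D)\circ\mathrm{pr}_{QD}\circ\kappa(x).
\]
This is condition~4.\ of Theorem~\ref{thm:A}.
\end{proof}

\subsection{Crossed products}

Let $G$ act on $A$. Put $D:=A\rtimes_{\max}G$ and let $U_g\in M(D)$ be the canonical
unitaries. The dual coaction is
\[
 \Delta:D\longrightarrow D\otimes_{\max}C^*_{\max}(G),\qquad
 aU_g\longmapsto aU_g\otimes g .
\]
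For commutative $C$ and a homomorphism $\omega:C^*_{\max}(G)\to M(C\otimes\bbK)$ we
put
\[
 \widehat\omega:=(\iota_D\otimes\omega)\circ\Delta:
 D\longrightarrow M(D^u\otimes C\otimes\bbK).
\]
This construction sends Cuntz pairs to Cuntz pairs, as one checks on the elements
$aU_g$.

\begin{lem}\label{lem:coaction}\mbox{}
\begin{enumerate}
\item If $\omega$ is approximately compact, then so is $\widehat\omega$.
\item If $A$ is nuclear, $C=\C$, and $\omega$ factors through $C^*_r(G)$, then
$\widehat\omega$ is weakly nuclear.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{1.} Let $\psi:C^*_{\max}(G)\to\cS(C)$ be as in the definition, with a lift
$(\psi_k)$. The formula $d\otimes b\mapsto(d\otimes\psi_k(b))_k$ defines a
$*$-homomorphism from the algebraic tensor product of $D$ and $C^*_{\max}(G)$ to
$\cS(D^u\otimes C)$. It extends to the maximal tensor product. There it acts on
$D^u\otimes C\otimes\bbK$ as $\iota_D\otimes\omega$ does. We compose it with $\Delta$.

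\emph{2.} It suffices to show that each $p_r\widehat\omega(-)p_r$ is nuclear. This map
sends $aU_g$ to $aU_g\otimes\varphi(\lambda_g)$ for a cpc map $\varphi:C^*_r(G)\to M_r$,
where $\lambda$ is the regular representation. We apply \eqref{eq:vector} with $H_0$
the finitely supported functions on $G$. Nuclearity passes to multiples,
compressions and point-norm limits. So it suffices to treat the compression $\varphi$
of $\lambda$ to $\ell^2(S)$ for a finite set $S\subseteq G$. The corresponding cpc map
$D\to M_S(D)$ is
\[
 \theta_S(aU_g)=\sum_{h\in S,\ gh\in S}aU_g\otimes e_{gh,h}.
\]
For the unitary multiplier $W:=\sum_{h\in S}U_h\otimes e_{h,h}$ we have
\[
 W^*(aU_g\otimes e_{gh,h})W=U_{gh}^*aU_{gh}\otimes e_{gh,h}\in M_S(A).
\]
Thus $\theta_S$ takes values in the nuclear algebra $WM_S(A)W^*$, and it is nuclear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $t$ be the trivial representation of $G$. The group $KK_0$ is the set of
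homotopy classes of Cuntz pairs. So $K$-amenability provides a Cuntz pair
$(\omega_+,\omega_-)$ from $C^*_{\max}(G)$ to $C([0,1])$ with the following endpoints.
Its value at $0$ is $(t\otimes e_{11},0)$, and its values $\omega^1_\pm$ at $1$ factor
through $C^*_r(G)$.

The homomorphism $\omega_-$ is weakly nuclear, because $C([0,1])\otimes\bbK$ is
nuclear. Since $C^*_{\max}(G)$ is MF, it is approximately compact by
Lemma~\ref{lem:compact}. By Lemma~\ref{lem:coaction}, so is $\widehat\omega_-$. We have
$(\id\otimes t)\Delta=\id_D$. Hence the homotopy $(\widehat\omega_+,\widehat\omega_-)$
gives
\[
 j(\iota_D)=\langle\iota_D\otimes e_{11},0\rangle
 =\langle\widehat{\omega^1_+},\widehat{\omega^1_-}\rangle
 \qquad\text{in }\pi_0\cH(D,D^u).
\]
The last pair is weakly nuclear by Lemma~\ref{lem:coaction}. Since $D$ is MF,
Proposition~\ref{prop:nuclear-pair} applies.
\end{proof}

\subsection{A residually finite-dimensional counterexample}\label{sec:counter}

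Let $G$ be a cocompact lattice in $Sp(2,1)$. It is infinite, residually finite and
exact, and it has property~(T). Put $R:=C^*_r(G)$ and
\[
 N(B):=\ker\bigl(B\otimes_{\max}R\to B\otimes_{\min}R\bigr).
\]
Left and right translations give a representation of $R\otimes_{\max}R$ on
$\ell^2(G)$. By a theorem of Skandalis, it maps $N(R)$ into the compact operators
\cite[Section~4]{skandalis}.

Since $R$ is exact, both tensor products with $R$ commute with inductive limits.
Hence so does $N$. It also commutes with finite direct sums and with tensoring by
nuclear algebras. Finally, $N(\C)=0$ and $N(B^u)=N(B)$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $H(B)$ be the Grothendieck group of the monoid of equivalence classes of
projections in $N(B)\otimes\bbK$. By the properties just listed, $H$ is an additively
continuous functor to abelian groups. Its extension to $\cU$ inverts all the maps
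$\xi_{j(B)}$. So condition~4.\ of Theorem~\ref{thm:A} for an algebra $D$ implies that
$H(QD)\to H(D)$ is surjective. But $H(QD)=0$, because $N(QD)\otimes\bbK$ embeds into a
cone and has no nonzero projections. It remains to find a residually
finite-dimensional $D$ with $H(D)\neq0$.

Let $D$ be the image of $C^*_{\max}(G)$ under the product of the regular
representations of all finite quotients of $G$. It is residually finite-dimensional.
It surjects onto $R$, since $G$ is residually finite. Let $p\in D\otimes_{\max}R$ be
the image of the Kazhdan projection under $g\mapsto g\otimes g$. By Fell's absorption
principle, the diagonal representation of $G$ in $D\otimes_{\min}R$ has no invariant
vectors. Hence $p\in N(D)$. The composite $N(D)\to N(R)\to\bbK(\ell^2G)$ sends $p$ to
the projection onto the conjugation invariant vectors. Its range contains the point
mass at the identity. Therefore $[p]\neq0$ in $K_0(N(D))$, and so also in $H(D)$.
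\end{proof}

\section{Quasi-representations}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
\emph{1.} By Theorem~\ref{thm:B} with $A=\C$, or by Theorem~\ref{thm:C}, the map
$\alpha_{D,B}$ is an equivalence for all commutative $B$. The condensed topologies on
$\pi_0\cR_D(\C)$ and $E_0(D,\C)$ are defined by the values of these functors on $C(S)$
for light profinite $S$ \cite[Definition~4.5]{bunke}. So $\pi_0\alpha_{D,\C}$ is a
homeomorphism. These topologies agree with the shape topologies
\cite[Propositions~4.9 and~4.12]{bunke}. We now use the isomorphism
$QR(G)\cong(\pi_0\cR_D(\C))_{\Hd}$ of \cite[Theorem~C]{bunke}.

\emph{2.} The proof of Theorem~\ref{thm:B} shows that the class of $\iota_D$, and
hence that of $\id_D$, comes from $KK_{\nuc}$. So $D$ is $K$-nuclear. Therefore
$KK_0(D,B)\cong E_0(D,B)$ naturally in $B$ \cite{skandalis},
\cite[Theorem~25.6.3]{blackadar-k}. This identifies the condensed topologies, and
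$KL(D,\C)$ is the corresponding Hausdorff quotient.

\emph{3.} The Haagerup property implies $K$-amenability \cite{hk,tu}. If $G$ is also
torsion-free, then coassembly $\Omega^\infty E(D,\C)\to\Omega^\infty KU^{BG}$ is an
equivalence by \cite{hk}, and it induces an isomorphism of Hausdorff quotients; see
\cite[Section~6.1]{bunke} and \cite[Proposition~10.6]{willett}. We combine this
with~1.
\end{proof}

\begin{ex}\label{ex:groups}
Shulman \cite[Theorem~23, Corollaries~34 and~35]{shulman-amalg} proves that the
following countable groups have MF full $C^*$-algebras:
\begin{enumerate}
\item $G_1*_{G_0}G_2$ for amenable $G_1,G_2$ and any common subgroup $G_0$;
\item $G_0\rtimes F_n$ for amenable $G_0$ and any action of the free group $F_n$;
\item $\Z^2\rtimes SL_2(\Z)$.
\end{enumerate}
Each of them acts on a tree with amenable stabilizers, so it is $K$-amenable
\cite{jv}. Thus its full $C^*$-algebra $D$ is $\alpha$-admissible, and
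$QR(G)\cong KL(D,\C)$.

The third group does not have the Haagerup property, because $\Z^2$ has relative
property~(T) in it. Its full $C^*$-algebra fails LLP \cite{isw}. So
\cite[Theorem~10.3]{willett} does not apply to it. It is also not among the groups
shown in \cite{bunke} to have full $C^*$-algebra in $\cU_{\nq}$.
\end{ex}

\section{Relations with other approaches and further questions}\label{sec:relations}

\subsection{Subcategories of $\cU$}

Let $\cU_\alpha\subseteq\cU$ be the subcategory of $\alpha$-admissible objects. Let
$\cU_{\nqs}$ be defined like $\cU_{\nq}$, but with generators that are also
semiprojective. It is asked in \cite[Remarks~2.58 and~2.49]{bunke} whether
$\cU_{\nq}=\cU_\alpha$, and whether $C(\mathbb T^2)\in\cU_{\nqs}$.

\begin{kor}\mbox{}
\begin{enumerate}
\item The inclusion $\cU_{\nq}\subseteq\cU_\alpha$ holds and is strict.
\item The functor $e_{\cU}$ is fully faithful on unital $\alpha$-admissible algebras.
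In particular, $C(\mathbb T^d)\in\cU_{\nqs}$ for all $d\geq1$.
\end{enumerate}
\end{kor}
\begin{proof}
\emph{1.} The generators of $\cU_{\nq}$ lie in $\cU_\alpha$ by Theorem~\ref{thm:A}, and
$\cU_\alpha$ is closed under retracts, finite products and countable filtered
colimits. Let $N$ and $D$ be as in Section~\ref{sec:counter}. The additively
continuous functor $K_0\circ N$ vanishes on nuclear algebras, hence on $\cU_{\nq}$. It
does not vanish on $QD$, since $K_0(N(QD))\cong K_0(N(D))$. But $QD$ is
$\alpha$-admissible by Proposition~\ref{prop:Q} and Lemma~\ref{lem:unital}.

\emph{2.} Full faithfulness follows from Lemma~\ref{lem:unital}. The algebra
$C(\mathbb T^d)$ is $E$-equivalent to a direct sum of $2^{d-1}$ copies of $C(S^1)$.
Both algebras are unital and $\alpha$-admissible, so they are equivalent in $\cU$.
The second one belongs to $\cU_{\nqs}$.
\end{proof}

\subsection{Origins of the arguments}

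The functors $j$ and $\cR_D$, and the homotopy lifting behind (F4), are taken from
\cite{bunke,budu}; that lifting rests on Shulman's theorem \cite{shulman-lift}. The
rotation in Proposition~\ref{prop:splitting} is the familiar one from Cuntz's
calculus of quasihomomorphisms \cite{cuntz-new}. For $B=\C$, part~1 of
Lemma~\ref{lem:compact} is a form of Shulman's lifting characterization of the MF
property \cite[Theorem~14]{shulman-lift}.

Dadarlat \cite{dadarlat} uses quasidiagonality to turn Fredholm modules into
quasi-representations. Willett \cite{willett} describes $KL(D,B)$ by approximately
multiplicative ucp maps for quasidiagonal $D$ and nuclear $B$, and uses LLP to remove
complete positivity. His hypotheses suggested Theorem~\ref{thm:C}. Part~2 of
Lemma~\ref{lem:coaction} is the argument by which $K$-amenability implies
$K$-nuclearity \cite{skandalis}. The projection in Section~\ref{sec:counter} also
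comes from \cite{skandalis}. Manuilov and Thomsen \cite{mt} used Kazhdan projections
in a related way to obstruct homotopy inverses of extensions.

The new steps are the retraction in Section~\ref{sec:proofA} and the splitting in
Proposition~\ref{prop:splitting}. The latter attaches classes to Cuntz pairs without
quasicentral projections or completely positive lifts. This is why the MF property
is enough in Theorem~\ref{thm:B}.

\subsection{Open questions}

We have not decided whether $\cU_{\nqs}=\cU_{\nq}$. We have also not compared the
isomorphisms of Corollary~\ref{cor:groups} with Willett's ring structure on $QR(G)$.
The obstruction in Theorem~\ref{thm:D} uses nonnuclear coefficients, which leaves the
following question.

\begin{prob}
Is $\alpha_{D,\C}$ an equivalence for every separable MF algebra $D$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{bekhsy} T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and
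M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic
sphere}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), article~9.

\bibitem{blackadar-shape} B.~Blackadar, \emph{Shape theory for $C^*$-algebras},
Math. Scand. \textbf{56} (1985), 249--275.

\bibitem{blackadar-k} B.~Blackadar, \emph{$K$-Theory for Operator Algebras}, second
edition, Cambridge University Press, 1998.

\bibitem{bk} B.~Blackadar and E.~Kirchberg, \emph{Generalized inductive limits of
finite-dimensional $C^*$-algebras}, Math. Ann. \textbf{307} (1997), 343--380.

\bibitem{bo} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-Algebras and Finite-Dimensional
Approximations}, American Mathematical Society, 2008.

\bibitem{bunke} U.~Bunke, \emph{Group completion of representation spaces and
E-theory}, arXiv:2611.41291, 2026.

\bibitem{budu} U.~Bunke and B.~D\"unzinger, \emph{$E$-theory is compactly assembled},
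arXiv:2402.18228v4.

\bibitem{cuntz-kam} J.~Cuntz, \emph{$K$-theoretic amenability for discrete groups},
J. Reine Angew. Math. \textbf{344} (1983), 180--195.

\bibitem{cuntz-new} J.~Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory \textbf{1}
(1987), 31--51.

\bibitem{cuntz-gabe} J.~Cuntz and J.~Gabe, \emph{Generalized homomorphisms and $KK$
with extra structure}, arXiv:2404.06840.

\bibitem{dadarlat} M.~Dadarlat, \emph{Group quasi-representations and almost flat
bundles}, J. Noncommut. Geom. \textbf{8} (2014), 163--178.

\bibitem{dg} M.~Dadarlat and F.~Glebe, preprint, 2026; cited after
\cite[Section~1.1]{willett}.

\bibitem{dl} M.~Dadarlat and T.~A.~Loring, \emph{$K$-homology, asymptotic
representations, and unsuspended $E$-theory}, J. Funct. Anal. \textbf{126} (1994),
367--383.

\bibitem{gabe} J.~Gabe, \emph{Classification of $\mathcal O_\infty$-stable
$C^*$-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024), no.~1461.

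\bibitem{harpaz} Y.~Harpaz, \emph{Ambidexterity and the universality of finite spans},
Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1121--1170.

\bibitem{hk} N.~Higson and G.~Kasparov, \emph{$E$-theory and $KK$-theory for groups
which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144}
(2001), 23--74.

\bibitem{isw} A.~Ioana, P.~Spaas and M.~Wiersma, \emph{Cohomological obstructions to
lifting properties for full $C^*$-algebras of property (T) groups}, Geom. Funct. Anal.
\textbf{30} (2020), 1402--1438.

\bibitem{jv} P.~Julg and A.~Valette, \emph{$K$-theoretic amenability for
$SL_2(\mathbb Q_p)$, and the action on the associated tree}, J. Funct. Anal.
\textbf{58} (1984), 194--215.

\bibitem{mt} V.~Manuilov and K.~Thomsen, \emph{On the lack of inverses to
$C^*$-extensions related to property T groups}, Canad. Math. Bull. \textbf{50} (2007),
268--283.

\bibitem{schafhauser} C.~Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of
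Math. (2) \textbf{192} (2020), 309--352.

\bibitem{shulman-lift} T.~Shulman, \emph{Homotopy lifting, asymptotic homomorphisms,
and traces}, arXiv:2508.00125.

\bibitem{shulman-amalg} T.~Shulman, \emph{The MF property for amalgamated free
products}, arXiv:2603.13564, 2026.

\bibitem{skandalis} G.~Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie
(d'apr\`es J.~Cuntz)}, $K$-Theory \textbf{1} (1988), 549--573.

\bibitem{tu} J.-L.~Tu, \emph{La conjecture de Baum--Connes pour les feuilletages
moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\bibitem{wwy} S.~Weinberger, J.~Wu and G.~Yu, preprint, 2026; cited after
\cite[Section~1.1]{willett}.

\bibitem{willett} R.~Willett, \emph{An Atiyah--Segal homomorphism for approximate
representations of infinite groups, and almost multiplicative ucp maps},
arXiv:2610.24252, 2026.

\end{thebibliography}
\end{document}
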